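\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Xcan}{\mathcal{X}^{\mathrm{can}}}
\newcommand{\Ycan}{\mathcal{Y}^{\mathrm{can}}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\MD}{\textsf{MD}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
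\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cox lifts via lying over}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mori dream spaces, Cox rings, root stacks}
\subjclass[2020]{14A20, 14L24, 14E30}

\begin{document}

\begin{abstract}
By a theorem of Hochenegger and Martinengo, a map $X\to Y$ of
$\QQ$-factorial Mori dream spaces, with $X$ complete and $\RR(X)$
factorial, comes from a homogeneous morphism of Cox rings once $X$ is
replaced by a root stack, and there is a minimal such stack. We give a
short proof, in which the ring homomorphism is supplied all at once by
the lying-over theorem. The proof does not use factoriality. It also
covers non-complete $X$ if only the homogeneous units of the Cox ring
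are required to be constant, and an example shows that this proviso is
necessary.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi\colon X\to Y$ of $\QQ$-factorial Mori dream spaces pulls
back sections of line bundles. It therefore defines a homomorphism
$\phi^*$ to the Cox ring $\RR(X)$ from the part $\RR(Y;\Pic(Y))$ of
$\RR(Y)$ with Cartier degrees. To extend $\phi^*$ to all of $\RR(Y)$,
one has in general to adjoin roots to $\RR(X)$.

Andreas Hochenegger and Elena Martinengo showed in \cite{HM} that there
is a minimal way to do so, and that the result is the Cox ring of a root
stack. The purpose of this article is a simpler proof of their theorem.

\begin{maintheorem}
Let $X$ and $Y$ be $\QQ$-factorial Mori dream spaces with canonical
stacks $\Xcan$ and $\Ycan$, and assume that $X$ is complete. For every
map $\phi\colon X\to Y$, some Mori dream quotient stack $\XX$ with
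coarse moduli space $X$ satisfies the following.
\begin{enumerate}
\item $\XX$ arises from $\Xcan$ by taking finitely many roots of prime
divisors and of line bundles.
\item $\phi^*$ extends to a homogeneous morphism $\Phi^*$, inducing a
map $\Phi$, so that we have commutative squares
\[
\xymatrix@R=3ex@C=2em{
\RR(Y)\ar[r]^{\Phi^*} & \RR(\XX) && \XX\ar[r]^-{\Phi}\ar[d] & \Ycan\ar[d]\\
\RR(Y;\Pic(Y))\ar[u]\ar[r]_-{\phi^*} & \RR(X)\ar[u] && X\ar[r]_{\phi} & Y.
}
\]
\item If a Mori dream quotient stack $\XX'$ with coarse moduli space $X$
also satisfies \textup{(2)}, with a map $\Psi\colon\XX'\to\Ycan$, then
$\XX'\to X$ factors through a map $\Theta\colon\XX'\to\XX$ with
$\Phi\circ\Theta\cong\Psi$.
\end{enumerate}
\end{maintheorem}

The map $\Phi$ is known as the \emph{Cox lift} of $\phi$. The statement
in \cite{HM} has the further hypothesis that $\RR(X)$ is factorial,
which we will not need. Theorem~\ref{thm:lift} is a version for
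arbitrary $X$. Both kinds of roots occur already for a line in a
weighted projective space.

\begin{example}
Let $Y=\PP(1,1,2,4)$ with coordinates $x_0,x_1,y,w$, so that
$\Cl(Y)=\ZZ h$ and $\Pic(Y)=4\ZZ h$. Let $\phi$ be the inclusion of the
curve $X=\{x_0=x_1=0\}$, which is a $\PP^1$ with coordinates $s=y^2$ and
$t=w$. The fourth powers of $x_0,x_1,y,w$ pull back to $0,0,s^2,t^4$.
After adjoining $z=\sqrt{s}$ we can thus extend $\phi^*$ to
\[
\Phi^*\colon\kk[x_0,x_1,y,w]\to\kk[z,t],\qquad
(x_0,x_1,y,w)\mapsto(0,0,z,t).
\]
For $\Phi^*$ to be homogeneous, the image of $h$ must satisfy
$2h=\deg z$. Adding such an element to the grading group amounts to
taking a square root of a line bundle. The resulting $\XX$ is the
weighted projective stack with weights $(2,4)$.
\end{example}

The proof in \cite{HM} climbs from $\Pic(Y)$ to $\Cl(Y)$ through
extensions of prime index $p$. At each stage it distinguishes two cases.
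In the main case it defines $\Phi^*$ on generators up to roots of unity,
solves a linear system modulo $p$ to choose these, and verifies that all
relations are preserved. Minimality takes a second induction.

We argue in the opposite order. As $\RR(Y)$ is integral over
$\RR(Y;\Pic(Y))$, the map $\phi^*$ extends to a ring homomorphism from
$\RR(Y)$ to an algebraically closed field. Only then do we look at the
images of the generators, and they can only be multiples of the expected
monomials. No roots of unity have to be chosen and no relations in
$\RR(Y)$ have to be checked. The grading group is written down last, by
generators and relations, which is the form needed for minimality. The
chain of subgroups and the case distinction both disappear.

Lifts of maps to homogeneous coordinates were studied by Takeshi
Kajiwara \cite{Kajiwara} and Florian Berchtold \cite{Berchtold}. The
idea of mapping $\RR(Y)$ to an algebraic closure of $\Frac\RR(X)$ comes
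from the multi-valued maps of Gavin Brown and Jaros\l aw Buczy\'nski
\cite{BB}. Buczy\'nski and Oskar K\k{e}dzierski \cite{BK} extended these
from toric varieties to Mori dream spaces, working without stacks. From
\cite{HM} we keep the idea of taking roots of the individual prime
factors, with orders read off from their multiplicities. Rings with such
roots also occur as Cox rings of log pairs in the work of Lukas Braun
and Joaqu\'in Moraga \cite{BM}. That the factoriality hypothesis is
superfluous was observed by Hochenegger, Martinengo and Fabio Tonini
\cite{HMT}, who computed the Picard group and Cox ring of $\Xcan$ in
general.

\medskip

Section~\ref{sec:prelim} sets up the dictionary between roots in graded
rings and root stacks. Its statements are largely known from
\cite{HM15,HM,HMT}, and we include direct proofs so that no result of
\cite{HM} is used. Section~\ref{sec:lift} contains the proof of the Main
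Theorem. Section~\ref{sec:units}, which is not needed for that proof,
explains why the non-complete version \cite[Thm.~3.2]{HM} requires a
small correction concerning units.

\subsubsection*{Notations and Conventions}
We work over an algebraically closed field $\kk$ of characteristic zero.
Varieties are irreducible and separated. All gradings are by finitely
generated abelian groups $G$, and $\DD(G)=\Hom(G,\kk^*)$. A homogeneous
morphism of graded algebras includes a homomorphism of the grading
groups, denoted by the same letter.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Graded rings and roots}

A graded domain is \emph{graded factorial} if its non-zero homogeneous
elements, taken modulo homogeneous units, form a free commutative
monoid.

\begin{definition}
A graded $\kk$-algebra is \emph{admissible} if it is a finitely
generated, normal, graded factorial domain whose homogeneous units are
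constant. We fix representatives of the free generators of the monoid
and call them the \emph{h-primes}. Every non-zero homogeneous element is
then uniquely a constant times a monomial in the h-primes.
\end{definition}

\begin{lemma}
\label{lem:primes}
Let $q\neq q'$ be h-primes of an admissible $G$-graded algebra $R$. Then
no prime ideal of height one contains both $q$ and $q'$. Moreover,
$R/(q)$ is reduced for every h-prime $q$.
\end{lemma}

\begin{proof}
The annihilator of $q'$ in $R/(q)$ and the nilradical of $R/(q)$ are
stable under $\DD(G)$, hence homogeneous. By unique factorisation
neither contains a non-zero homogeneous element, so both vanish. In
particular $q'$ lies in no prime ideal that is minimal over $(q)$.
\end{proof}

\begin{lemma}
\label{lem:root}
Let $q$ be an h-prime of an admissible $G$-graded algebra $R$, and let
$b\geq1$. Grade $R'=R[z]/(z^b-q)$ by
$G'=(G\oplus\ZZ e)/\langle be-\deg q\rangle$, with $\deg z=e$. Then $R'$
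is admissible. Its h-primes are $z$ and the h-primes of $R$ other
than~$q$.
\end{lemma}

\begin{proof}
We have $R'=\bigoplus_{0\leq i<b}Rz^i$, and the summands lie in
different cosets of $G$ in $G'$. So a non-zero homogeneous element is
uniquely of the form $rz^i$ with $r\in R$ homogeneous and $0\leq i<b$.
Factorising $r$ and substituting $q=z^b$ gives the claims on
factorisation and homogeneous units.

Since $R/(q)$ is reduced, $q$ is a uniformiser at each prime ideal
minimal over $(q)$. By Eisenstein's criterion $z^b-q$ is irreducible
over $\Frac R$, so $R'$ is a domain. The ring $R'[1/z]$ is \'etale over
$R[1/q]$, hence normal. An element of $\Frac R'$ that is integral over
$R'$ is therefore of the form $s/z^m$ with $s\in R'$, where we take
$m\geq0$ minimal. If $m>0$, the integral equation shows that $z$ divides
a power of $s$. As $R'/(z)=R/(q)$ is reduced, $z$ then divides $s$, a
contradiction. So $R'$ is normal.
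\end{proof}

\subsection*{Mori dream spaces}

As in \cite{HM}, a \emph{Mori dream space} is a normal $\QQ$-factorial
variety $X$ with $H^0(X,\OO^*)=\kk^*$ whose class group and Cox ring are
finitely generated. Note that $\Pic(X)$ has finite index in $\Cl(X)$. We
write $\RR_X=\bigoplus_{g\in\Cl(X)}\RR_{X,g}$ for the Cox sheaf, so that
$\RR_{X,[D]}\cong\OO_X(D)$ and $\RR(X)=H^0(X,\RR_X)$. A non-zero
homogeneous $r\in\RR(X)$ has a divisor of zeros on $X$, whose complement
we denote by $X_r$. We use the following standard facts.

\begin{proposition}[{\cite[\S\S1.5.1--1.5.3 and \S1.6.3]{ADHL}}]
\label{prop:mds}
Let $X$ be a Mori dream space.
\begin{enumerate}
\item $\RR(X)$ is admissible. Taking divisors of zeros is a bijection
from its h-primes to the prime divisors of $X$.
\item $\widehat X=\Spec_X\RR_X$ is an open subset of $\Spec\RR(X)$ whose
complement has codimension at least two.
\item The sets $X_r$ which are affine cover $X$. The preimage of such a
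set in $\widehat X$ is $\Spec\RR(X)[1/r]$.
\end{enumerate}
\end{proposition}

For any non-zero homogeneous $r$, the preimage of $X_r$ in $\widehat X$
is $\{r\neq0\}$, because a power of $r$ is a section of a line bundle.
The \emph{canonical stack} of $X$ is $\Xcan=[\widehat X/\DD(\Cl(X))]$.

Next we recall the homomorphism $\phi^*$ attached to a map
$\phi\colon X\to Y$ of Mori dream spaces; compare \cite{BH} and
\cite[Lem.~3.1]{HM}. Write $\Pic(Y)$ as a direct sum of cyclic groups
with generators $p_i$, and choose isomorphisms
$\alpha_i\colon\phi^*\RR_{Y,p_i}\to\RR_{X,\phi^*p_i}$. If $p_i$ has
finite order $m$, the multiplications of the two Cox sheaves turn
$\alpha_i^{\otimes m}$ into an automorphism of $\OO_X$. This is a
constant, and we rescale $\alpha_i$ to make it $1$. Tensor products of
powers of the $\alpha_i$ now give isomorphisms
$\phi^*\RR_{Y,p}\to\RR_{X,\phi^*p}$ for all $p\in\Pic(Y)$, compatible
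with multiplication. We fix any such system of isomorphisms. Pulling
back sections is then a homogeneous morphism
\[
\phi^*\colon\RR(Y;\Pic(Y))=\bigoplus_{p\in\Pic(Y)}\RR(Y)_p
\longrightarrow\RR(X).
\]

\subsection*{From graded rings to stacks}

The Cox ring of a stack $\XX$ is
$\RR(\XX)=\bigoplus_{L\in\Pic(\XX)}H^0(\XX,L)$. If
$H^0(\XX,\OO^*)=\kk^*$, its ring structure is unique up to isomorphism
\cite[Thm.~1]{HMT}.

\begin{definition}[{cf.\ \cite[Def.~2.5]{HM}}]
Let $\XX$ be a separated algebraic stack of finite type such that
$\Pic(\XX)$ is finitely generated and $\RR(\XX)$ is a finitely
generated, normal, graded factorial domain. Let $U\subset\Spec\RR(\XX)$
be the union of the sets $\{s\neq0\}$, taken over the homogeneous $s$
whose non-vanishing locus $\XX_s\subset\XX$ has an affine coarse moduli
space. Then $\XX$ is a \emph{Mori dream quotient stack}, or
\emph{\MD-quotient stack}, if $\XX=[U/\DD(\Pic(\XX))]$ and all
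invertible functions on $U$ are constant.

If the last condition is imposed only on homogeneous functions, we speak
of a \emph{weak} \MD-quotient stack. In both cases $\RR(\XX)$ is
admissible.
\end{definition}

An effective Cartier divisor on a stack defines a map to $[\Aff^1/\Gm]$,
and a line bundle defines a map to $B\Gm$. The \emph{$b$-th root} of the
divisor or line bundle is the fibre product of this map with the $b$-th
power map of $[\Aff^1/\Gm]$ or $B\Gm$, respectively; see
\cite{Cadman,AGV}.

Let $X$ be a Mori dream space, $R=\RR(X)$ and $G=\Cl(X)$. Given finitely
many distinct h-primes $q_i\in R$ and integers $b_i\geq1$, where
$i\in I$, put
\begin{equation}
\label{eq:S}
S=\frac{R[z_i\mid i\in I]}{(z_i^{b_i}-q_i\mid i\in I)},\qquad
G_1=\frac{G\oplus\bigoplus_{i\in I}\ZZ e_i}
{\langle b_ie_i-\deg q_i\mid i\in I\rangle}.
\end{equation}
With $\deg z_i=e_i$, the algebra $S$ is admissible by
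Lemma~\ref{lem:root}. Let $U\subset\Spec S$ be the preimage of
$\widehat X$.

\begin{proposition}
\label{prop:stack}
Let $\Gamma$ be an abelian group containing $G_1$ with finite index, and
regard $S$ as $\Gamma$-graded. Then $\XX=[U/\DD(\Gamma)]$ arises from
$\Xcan$ by roots of prime divisors and line bundles. It is a weak
\MD-quotient stack with coarse moduli space $X$, Picard group $\Gamma$
and Cox ring $S$. If $H^0(X,\OO)=\kk$, it is an \MD-quotient stack.
\end{proposition}

\begin{proof}
Since $S$ is finite over $R$, the complement of $U$ has codimension at
least two. By normality, $H^0(U,\OO)=S$.

\step{Roots}
Let $q$ be a function of degree $g$ on a $\DD(H)$-variety $Z$, and put
$H'=(H\oplus\ZZ e)/\langle be-g\rangle$. The fibre product defining the
$b$-th root of $\{q=0\}$ on $[Z/\DD(H)]$ is the stack quotient of
\[
\{(x,z,u)\in Z\times\Aff^1\times\Gm\mid q(x)=uz^b\}
\]
by $\DD(H)\times\Gm$, where
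$(h,\lambda)\cdot(x,z,u)=(hx,\lambda z,h(g)\lambda^{-b}u)$. The action
on $u$ is transitive with stabiliser $\DD(H')$. So we may set $u=1$, and
the root is $[\{z^b=q\}/\DD(H')]$. Omitting $z$ and the equation, we
find that the $b$-th root of the line bundle of weight $g$ is
$[Z/\DD(H')]$.

Adjoining the $z_i$ in turn thus leads from $\Xcan$ to $[U/\DD(G_1)]$ by
roots of divisors. Each $q_i$ is still an h-prime when its turn comes,
by Lemma~\ref{lem:root}, so it cuts out a prime divisor on the stack.
Decomposing $\Gamma/G_1$ into cyclic groups, we pass from $G_1$ to
$\Gamma$ by extensions of the form $H\subset H'$, that is, by roots of
line bundles.

\step{Coarse moduli space}
Cover $X$ by affine open sets $W$ on which every line bundle of $X$ is
trivial. The preimage of $W$ in $U$ is $\Spec B$, where $B_0=\OO(W)$ and
$B$ has a unit in every degree in $\Pic(X)$. The action of $\DD(\Gamma)$
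gives the map to the group algebra
\[
B\otimes B\to B[\Gamma],\qquad s\otimes s'\mapsto ss'\,[\deg s].
\]
Its image contains $B[\Pic(X)]$, so it is finite and the action is
proper. Hence $[\Spec B/\DD(\Gamma)]$ is separated with coarse moduli
space $\Spec B_0=W$. It follows that $\XX$ has coarse moduli space $X$
and is separated over $X$, thus over $\kk$.

A non-zero homogeneous $s\in S$ has a power $r$ in $R$, and $\XX_s$ has
coarse moduli space $X_r$. By Proposition~\ref{prop:mds}(3), $U$ is the
union of the sets $\{s\neq0\}$ for which this space is affine.

\step{Picard group and Cox ring}
Each $\gamma\in\Gamma$ defines a line bundle $\OO(\gamma)$ on $\XX$ with
space of sections $S_\gamma$. If it is trivial, then $S$ has a unit of
degree $\gamma$, so $\gamma=0$. Conversely, let $L$ be any equivariant
line bundle on $U$. As $U$ is quasi-affine, $L$ and $L^{-1}$ are
generated by homogeneous global sections. A non-zero such section of
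$L^{-1}$ identifies a twist $L\otimes\OO(\gamma)$ with an ideal sheaf
generated by homogeneous elements of $S$. Dividing these by their
greatest common divisor is another twist, so we may assume that they
have no common h-prime factor. By Lemma~\ref{lem:primes} they then have
no common zero in codimension one. An invertible ideal sheaf with this
property equals $\OO_U$. Hence $\Pic(\XX)=\Gamma$ and $\RR(\XX)=S$, and
$\XX$ is a weak \MD-quotient stack.

\step{Units}
Assume that $S_0=H^0(X,\OO)$ equals $\kk$, and let $u\in S$ be a unit.
Order the lattice $\Gamma/\text{torsion}$ lexicographically. Comparing
highest and lowest terms in $uu^{-1}=1$ shows that $u$ and $u^{-1}$ are
homogeneous for the grading by this lattice. So if $s$ and $s'$ are
non-zero $\Gamma$-homogeneous components of $u$ and $u^{-1}$, some power
of $ss'$ lies in $S_0\setminus\{0\}=\kk^*$. Then $s$ is a homogeneous
unit, hence constant. Therefore $u$ is constant.
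\end{proof}

\section{The Cox lift}
\label{sec:lift}

We first spell out condition (2) of the Main Theorem.

\begin{definition}
A \emph{lift} of a map $\phi\colon X\to Y$ of Mori dream spaces is a
weak \MD-quotient stack $\XX'$ with coarse moduli space $X$, together
with homogeneous morphisms
\[
\theta\colon\RR(X)\to\RR(\XX')\quad\text{and}\quad
\Psi^*\colon\RR(Y)\to\RR(\XX').
\]
We require that $\theta$ induces a map $\XX'\to\Xcan$ over $X$, that
$\Psi^*$ induces a map $\Psi\colon\XX'\to\Ycan$ over $\phi$, and that
$\Psi^*$ restricts to $\theta\circ\phi^*$ on $\RR(Y;\Pic(Y))$.
\end{definition}

\begin{theorem}
\label{thm:lift}
Every map $\phi\colon X\to Y$ of Mori dream spaces has a lift
$\Phi\colon\XX\to\Ycan$ such that:
\begin{enumerate}
\item $\XX$ arises from $\Xcan$ by roots of prime divisors and line
bundles;
\item for every lift $\Psi\colon\XX'\to\Ycan$ there is a map
$\Theta\colon\XX'\to\XX$ over $X$, induced by a homogeneous morphism of
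$\RR(X)$-algebras, with $\Phi\circ\Theta\cong\Psi$.
\end{enumerate}
If $H^0(X,\OO)=\kk$, then $\XX$ is an \MD-quotient stack.
\end{theorem}

\begin{proof}
Write $R=\RR(X)$, $G=\Cl(X)$, $A=\RR(Y)$, $K=\Cl(Y)$, $P=\Pic(Y)$ and
$A_P=\RR(Y;\Pic(Y))$. Choose $n\geq1$ with $nK\subset P$, and finitely
many homogeneous generators $a_j$ of the $\kk$-algebra $A$. Then
$a_j^n\in A_P$. Let $J$ be the set of those $j$ with
$\phi^*(a_j^n)\neq0$, and factorise
\begin{equation}
\label{eq:factor}
\phi^*(a_j^n)=\lambda_j\prod_{i\in I}q_i^{m_{ij}}\qquad(j\in J)
\end{equation}
with $\lambda_j\in\kk^*$ and finitely many distinct h-primes $q_i\in R$.
Let $b_i$ be the least common denominator of the fractions $m_{ij}/n$,
$j\in J$. Define $S$ and $G_1$ by \eqref{eq:S}.

\step{Step (A): The ring homomorphism}
Let $\Omega$ be an algebraic closure of $\Frac S$. As $A$ is integral
over $A_P$, the homomorphism $\phi^*\colon A_P\to R\subset\Omega$
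extends to a homomorphism
\[
\Phi^*\colon A\to\Omega.
\]
Indeed, some prime ideal of $A$ lies over $\ker\phi^*$
\cite[Thm.~5.10]{AM}, and the resulting extension of residue fields is
algebraic. For $j\notin J$ we have $\Phi^*(a_j)=0$. For $j\in J$, taking
$n$-th roots of \eqref{eq:factor} in the field $\Omega$ gives
\[
\Phi^*(a_j)\in\kk^*\cdot\prod_{i\in I}z_i^{\,b_im_{ij}/n}.
\]
So $\Phi^*$ takes values in $S$, and every $\Phi^*(a_j)$ is homogeneous.

\step{Step (B): The grading}
Let $\Gamma$ be the quotient of $G_1\oplus K$ by the relations
\begin{equation}
\label{eq:Gamma}
\phi^*p=p\quad(p\in P),\qquad \deg\Phi^*(a_j)=\deg a_j\quad(j\in J).
\end{equation}
The cokernel of $G_1\to\Gamma$ is a quotient of $K/P$, hence finite. To
see that this map is injective, consider
\[
N=\Bigl\{c\in\ZZ^J\Bigm|\sum_jc_j\deg a_j\in P\Bigr\}.
\]
By \eqref{eq:Gamma}, the kernel of $G_1\to\Gamma$ consists of the
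elements
\[
\delta(c)=\sum_jc_j\deg\Phi^*(a_j)-\phi^*\Bigl(\sum_jc_j\deg a_j\Bigr),
\qquad c\in N.
\]
Since $N$ contains $n\ZZ^J$, it is generated by vectors $c$ with
non-negative entries. For these, the monomial $a^c=\prod_ja_j^{c_j}$
lies in $A_P$, and comparing degrees in $\Phi^*(a^c)=\phi^*(a^c)\neq0$
gives $\delta(c)=0$. As $\delta$ is additive, it vanishes on $N$.

So $G_1\subset\Gamma$, and Proposition~\ref{prop:stack} applies to
$\XX=[U/\DD(\Gamma)]$. It gives (1) and the last assertion of the
theorem. By \eqref{eq:Gamma}, $\Phi^*\colon A\to S$ is homogeneous with
respect to $K\to\Gamma$, and it extends $\phi^*$ on grading groups too.

\step{Step (C): The map of stacks}
Cover $Y$ by affine sets $Y_a$. Passing to powers, we may take
$a\in A_P$. The section $\Phi^*(a)=\phi^*(a)$ has no zeros on
$\phi^{-1}(Y_a)$. Hence $\Spec S\to\Spec A$ sends the part of $U$ above
$\phi^{-1}(Y_a)$ into $\Spec A[1/a]\subset\widehat Y$. A function on
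$Y_a$ is a fraction $a'/a^m$ with $a'\in A_P$, and it pulls back to
$\phi^*(a')/\phi^*(a)^m=(a'/a^m)\circ\phi$. We thus obtain an
equivariant map $U\to\widehat Y$ over $\phi$. It induces
$\Phi\colon\XX\to\Ycan$, and $\XX$ is a lift.

\step{Minimality}
Let $(\XX',\theta,\Psi^*)$ be a lift. Write $T=\RR(\XX')$,
$\Gamma'=\Pic(\XX')$ and $\XX'=[U'/\DD(\Gamma')]$. We claim that
\begin{equation}
\label{eq:coprime}
\text{$\theta$ sends the h-primes of $R$ to pairwise coprime non-zero
non-units.}
\end{equation}
As $X$ is the coarse moduli space of $\XX'$, each closed fibre of
$U'\to X$ is a single orbit. The stabilisers are finite because $\XX'$
is separated. So all these fibres have the same dimension, and taking
preimages preserves codimension. By Proposition~\ref{prop:mds}(1), the
image $\theta(q)$ of an h-prime therefore vanishes on $U'$ in
codimension one, and for $q\neq q'$ the common zeros of $\theta(q)$ and
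$\theta(q')$ have codimension at least two. But an h-prime of $T$ is
non-constant, hence not invertible on $U'$, and so vanishes there in
codimension one. This proves \eqref{eq:coprime}.

Let $t$ be an h-prime of $T$ that divides $\theta(q_i)$, with
multiplicity $\nu$. By \eqref{eq:factor} and \eqref{eq:coprime}, its
multiplicity in $\Psi^*(a_j)^n=\theta\phi^*(a_j^n)$ is $\nu m_{ij}$.
So $\nu m_{ij}/n$ is an integer for all $j\in J$, which means that $b_i$
divides $\nu$. Hence $\theta(q_i)=w_i^{b_i}$ for a homogeneous
$w_i\in T$, and $\theta$ extends to
\[
\Theta^*\colon S\to T,\quad z_i\mapsto w_i,\qquad\text{with}\qquad
G_1\to\Gamma',\quad e_i\mapsto\deg w_i.
\]
The elements $\Theta^*\Phi^*(a_j)$ and $\Psi^*(a_j)$ of the domain $T$
have the same $n$-th power $\theta\phi^*(a_j^n)$. So both vanish for
$j\notin J$, and
\begin{equation}
\label{eq:zeta}
\Theta^*\Phi^*(a_j)=\zeta_j\Psi^*(a_j)\neq0\qquad(j\in J)
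\end{equation}
for some $\zeta_j\in\kk^*$. Taking degrees, and using
$\Psi^*=\theta\phi^*$ on $P$, we see that the maps $G_1\to\Gamma'$ and
$\Psi^*\colon K\to\Gamma'$ respect the relations \eqref{eq:Gamma}. They
define a map $\Gamma\to\Gamma'$ for which $\Theta^*$ is homogeneous.
Since $U'$ maps to $\widehat X$, and $U$ is the full preimage of
$\widehat X$, we get a map $\Theta\colon\XX'\to\XX$ over $X$.

It remains to compare $\Phi\circ\Theta$ with $\Psi$. The morphisms
$\Theta^*\Phi^*$ and $\Psi^*$ agree on $K$ and on $A_P$. Evaluating them
on the monomials $a^c$ of Step~(B), we get $\prod_j\zeta_j^{c_j}=1$ for
all $c\in N$. So the $\zeta_j$ define a character of the subgroup
$\ZZ^J/N$ of $K/P$. Extend it to a character $\chi$ of $K/P$. By
\eqref{eq:zeta}, the two equivariant maps $U'\to\widehat Y$ differ by
the action of $\chi\in\DD(K)$. Hence they induce isomorphic maps of
stacks.
\end{proof}

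\begin{proof}[Proof of the Main Theorem]
For complete $X$ we have $H^0(X,\OO)=\kk$, so the stack $\XX$ of
Theorem~\ref{thm:lift} is an \MD-quotient stack. Every $\XX'$ as in
part (3) of the Main Theorem is a lift, so Theorem~\ref{thm:lift}(2)
applies to it.
\end{proof}

\begin{remark}
The map $\Theta$ in Theorem~\ref{thm:lift}(2) is unique up to
isomorphism, so the Cox lift is determined by a universal property.
Indeed, any other choice sends $z_i$ to $\eta_iw_i$ with
$\eta_i^{b_i}=1$. It induces the same map $\Gamma\to\Gamma'$ of Picard
groups, since $\Gamma$ is generated by $G_1$ and the image of $K$. The
$\eta_i$ define a character of $G_1/G$. This extends to an element of
$\DD(\Gamma)$, and the two choices differ by its action.
\end{remark}

\section{Units in the non-complete case}
\label{sec:units}

In \cite[Thm.~3.2]{HM} the Cox lift is stated to be an \MD-quotient
stack whenever $H^0(\widehat X,\OO^*)=\kk^*$ and $\Pic(\widehat X)=0$.
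Theorem~\ref{thm:lift} gives all the conclusions of that theorem without
these hypotheses, except that $\RR(\XX)$ may have inhomogeneous units.
We show that no other construction could avoid such units, and that they
do occur.

\begin{proposition}
\label{prop:units}
If some lift $\XX'$ of $\phi$ is an \MD-quotient stack, then so is the
stack $\XX$ constructed in Theorem~\ref{thm:lift}.
\end{proposition}

\begin{proof}
All units of $T=\RR(\XX')$ are constant, so it suffices to show that
$\Theta^*\colon S\to T$ is injective. By \eqref{eq:coprime} and
Lemma~\ref{lem:root}, $\Theta^*$ sends the h-primes of $S$ to pairwise
coprime non-zero non-units. Hence it is injective on the set of
homogeneous elements.

Suppose that non-zero homogeneous $s,s'\in S$ have images of the same
degree. Then $\Theta^*(s)/\Theta^*(s')$ is an invariant rational
function on $U'$. It comes from $X$, so it equals $\theta(r)/\theta(r')$
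for non-zero $r,r'\in R$ of the same degree. It follows that $sr'=s'r$,
and so $\deg s=\deg s'$. Thus the non-zero homogeneous components of an
element of $S$ have non-zero images in distinct degrees, and $\Theta^*$
is injective.
\end{proof}

\begin{example}
Let $X=\Aff^1=\Spec\kk[t]$, which satisfies both hypotheses of
\cite[Thm.~3.2]{HM}, and let $Y=\Spec\kk[x^2,xy,y^2]$, with Cox ring
$\kk[x,y]$. Define $\phi$ by $x^2\mapsto t(t-1)$ and $xy,y^2\mapsto0$.
The construction adjoins square roots $z_1$ of $t$ and $z_2$ of $t-1$,
so
\[
\RR(\XX)=\kk[z_1,z_2]/(z_1^2-z_2^2-1).
\]
Here $z_1+z_2$ is a non-constant unit. By
Proposition~\ref{prop:units}, no lift of $\phi$ is an \MD-quotient
stack. For non-complete $X$, the statement of \cite[Thm.~3.2]{HM} should
therefore be read with weak \MD-quotient stacks.
\end{example}

\end{document}
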